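# Effect of many-pair correlations on the power-law singularities of low dimensional Fermion models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-body approximation of Hsu and Douçot keeps one particle-hole pair and misses the power-law singularities of the Green function. We study its extension to $n$ pairs and prove that the singularities are recovered down to a distance from threshold which is exponentially small in $n$, and no further. For the one-branch Luttinger model the exponential rate lies between $2$ and $\pi^2/2$. For the X-ray problem we obtain the rate exactly. It depends only on the phase shift at the Fermi level, and is set by large deviations of the number of pairs.

## 1. Introduction

Truncating the number of particle-hole pairs is one of the simplest non-perturbative ways to treat a particle coupled to a Fermi sea. Hsu and Douçot [1] tested the one-pair truncation on solvable non-Fermi liquids. In the one-branch Luttinger model they found the correct spin and charge velocities, but a bounded spectral function in place of the exact inverse square roots [2]. In the X-ray problem they found a pole in place of the power law of Nozières and De Dominicis [3].

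The same truncation has since become standard for the Fermi polaron [4], where calculations with two pairs indicate rapid convergence [5]. Controlling its error at a given order was listed as an open problem by Lan and Lobo [6]. The static impurity is regarded as its worst case because of the orthogonality catastrophe [7,8]. The closest rigorous work we know concerns ground state energies of general impurity models. Following Bravyi and Gosset [9], Arunachalam *et al.* [10] showed that an accuracy $\lambda$ is reached in a space with $O(\ln(1/\lambda))$ bath excitations (see also [11]). This is a one-sided bound with an undetermined constant, and it does not address the spectral singularities.

In this paper we ask how close to threshold the $n$-pair Green function can be trusted. For the one-branch Luttinger model we shall find that it is asymptotically exact at distances larger than $e^{-(2-\varepsilon)n}$ from either edge, and that it fails below $e^{-(\pi^2/2+\varepsilon)n}$. For the X-ray problem with phase shift $0<|\delta|<\pi/2$ the two bounds coincide. The Green function is accurate precisely down to the scale of the error in the threshold energy, which is

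$$E_n-E=e^{-\kappa n+o(n)},\qquad \kappa=\max_{y>0}\frac{\ln\left(1+\sinh^2y/\sin^2\delta\right)}{1+y^2/\pi^2}.\tag{1.1}$$

We count pairs using the spectral density of products of Fermi projections, due to Gebert, Küttler, Müller and Otte [12] and to Frank and Pushnitski [13]. The main additional step is an induction over energy shells. It shows that every state of low energy must retain certain rare fluctuations of the pair number.

Section 2 puts the truncation in variational form. Section 3 treats the one-branch Luttinger model and section 4 the X-ray problem.

## 2. Truncated equations

Let $K\ge0$ be the Hamiltonian measured from the threshold of interest, and $\psi$ the normalized initial state, which contains no pairs. Let $N$ count the holes in the non-interacting Fermi sea, and let $\Pi_n$ project on $N\le n$. Up to a sign, the Green function at a distance $\lambda>0$ from threshold is

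$$G(\lambda)=\langle\psi,(K+\lambda)^{-1}\psi\rangle=\int\frac{\mu(dy)}{y+\lambda}.\tag{2.1}$$

Closing the equations of motion at $n$ pairs replaces $K$ by $\Pi_nK\Pi_n$. This defines $G_n$ and its spectral measure $\mu_n$.

Write $\psi_\tau=e^{-\tau K}\psi$, $\|\phi\|_\lambda^2=\langle\phi,(K+\lambda)\phi\rangle$ and

$$u=(K+\lambda)^{-1}\psi=\int_0^\infty e^{-\lambda\tau}\psi_\tau\,d\tau .$$

The truncated solution is the orthogonal projection of $u$ on the range of $\Pi_n$ for the norm $\|\cdot\|_\lambda$. Hence

$$G-G_n=\min_{\phi=\Pi_n\phi}\|u-\phi\|_\lambda^2,\qquad G_n=\sup_{\phi=\Pi_n\phi}\frac{|\langle\phi,\psi\rangle|^2}{\|\phi\|_\lambda^2}.\tag{2.2}$$

In particular $0\le G_n/G\le1$. The derivatives of $\ln G$ and $\ln G_n$ with respect to $\ln\lambda$ lie in $[-1,0]$, so

$$\left|\frac{d(G_n/G)}{d\ln\lambda}\right|\le1.\tag{2.3}$$

We also need the standard counting formula [14]. Consider a Slater determinant whose occupied subspace has projection $\Gamma$. The number $X$ of Fermions in the range of a projection $F$ satisfies

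$$\langle e^{sX}\rangle=\det\left[1+(e^s-1)A^*A\right],\qquad A=F\Gamma.\tag{2.4}$$

For holes one replaces $\Gamma$ by $1-\Gamma$. In both cases $\ln\langle e^{sX}\rangle\le(e^s-1)\langle X\rangle$.

Throughout, $\lambda\le1$ and $\varepsilon>0$ is small and fixed. The positive constants $c,C$ may depend on the model and on fixed auxiliary parameters such as $\varepsilon$ and $s$, but not on $n$, $\lambda$ or $\tau$.

## 3. One-branch Luttinger model

We begin on a ring, with half-integer momenta measured from $k_F$. Let $|Q\rangle$ be the Fermi sea plus a spin up electron of momentum $Q+\frac12$. At fixed total momentum the kinetic energy is a constant. The interaction is proportional to

$$W=\sum_{k\ge1}\left(J_{k\uparrow}^\dagger J_{k\downarrow}+{\rm h.c.}\right),\qquad J^\dagger_{k\sigma}=\sum_pc^\dagger_{p+k,\sigma}c_{p\sigma}.$$

Introduce the canonical bosons $C_k,S_k=(J_{k\uparrow}\pm J_{k\downarrow})/\sqrt{2k}$, with momenta $L_c=\sum kC_k^\dagger C_k$ and $L_s=\sum kS_k^\dagger S_k$. The usual bosonization identities [15] give $W=L_c-L_s$, $L_c+L_s=Q$ and

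$$\sum_{Q\ge0}z^Q|Q\rangle=\exp\Big[\sum_{k\ge1}\frac{z^k(C_k^\dagger+S_k^\dagger)}{\sqrt{2k}}\Big]|0\rangle.\tag{3.1}$$

The normalized energy of Ref. [1] is $x=W/Q$. We take $K=L_s/Q$, so that $y=(1-x)/2$ is the distance from the charge edge. A particle-hole transformation of the down spins reverses $W$ and preserves $N$, so the spin edge behaves identically.

In the continuum limit $Q\to\infty$ the exact solution is [2]

$$\mu(dy)=\frac{dy}{\pi\sqrt{y(1-y)}},\qquad G(\lambda)=\frac1{\sqrt{\lambda(1+\lambda)}}.\tag{3.2}$$

The truncated measures also have a limit. The $m$-th moment of $\Pi_nW\Pi_n$ is a finite signed sum of time-ordered diagrams with $m$ quartic vertices, the projections merely deleting some diagrams. All particle and hole lines carry positive momentum, so vacuum diagrams vanish and each remaining diagram has $m$ loops. Its value is the number of lattice points in a bounded polytope dilated by $Q+\frac12$, and converges after division by $Q^m$. Since $\|W/Q\|\le1$, the measures converge weakly. From now on $\mu_n$ and $G_n$ refer to this limit.

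It is convenient to average over the total momentum. We apply section 2 to

$$\psi=\sqrt{1-z^2}\sum_Qz^Q|Q\rangle,\qquad z=e^{-\eta/2},\qquad K=\eta L_s,$$

and let $\eta\to0$ at fixed $n$ and $\lambda$. By dominated convergence the truncated Green function of this wave packet tends to

$$\bar G_n(\lambda)=\int_0^\infty e^{-q}\,G_n(\lambda/q)\,\frac{dq}q .$$

The same formula holds for $\bar G$, and $\bar G\ge c\lambda^{-1/2}$. Thus $\bar G_n/\bar G$ is the average of $(G_n/G)(\lambda/q)$ with a probability density proportional to $e^{-q}(q+\lambda)^{-1/2}$. This density is bounded below on $1\le q\le e$, so Eq. (2.3) gives

$$1-\frac{G_n}G\le C\Big(1-\frac{\bar G_n}{\bar G}\Big)^{1/2},\qquad \frac{G_n}G\le C\Big(\frac{\bar G_n}{\bar G}\Big)^{1/2}.\tag{3.3}$$

The evolved state $\psi_\tau$ is obtained by replacing $z$ by $z_\tau=ze^{-\eta\tau}$ in the spin part of Eq. (3.1). As $\eta\to0$,

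$$\|\psi_\tau\|^2\to(1+2\tau)^{-1/2},\qquad \|\psi_\tau\|_\lambda^2\to\tfrac12(1+2\tau)^{-3/2}+\lambda(1+2\tau)^{-1/2}.\tag{3.4}$$

We first construct a trial state with $n$ pairs. By Eq. (3.1),

$$\psi_\tau=e^{B^\dagger}\chi,\qquad \chi=\sqrt{1-z^2}\sum_Qz_\tau^Q|Q\rangle,\qquad B^\dagger=\sum_k\frac{z^k-z_\tau^k}{\sqrt{2k}}\,C_k^\dagger.$$

The state $\chi$ has no pairs and satisfies $B\chi=\beta\chi$ with $\beta$ real. Moreover

$$\nu\equiv[B,B^\dagger]=\frac12\ln\frac{(1-zz_\tau)^2}{(1-z^2)(1-z_\tau^2)}\ \to\ \frac12\ln\frac{(1+\tau)^2}{1+2\tau}\le\frac12\ln(1+\tau).$$

Since $B^\dagger$ is bilinear in the electrons, it creates at most one pair. The state

$$\phi_\tau=e^\beta\sum_{j=0}^n\frac{(B^\dagger-\beta)^j}{j!}\,\chi$$

therefore has $N\le n$.

The vectors $(B^\dagger-\beta)^j\chi$ are orthogonal, with squared norms $j!\,\nu^j\|\chi\|^2$. Each is the product of a charge state with one and the same spin state, and $K$ acts only on the latter. The relative error is thus exactly a Poisson tail:

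$$\frac{\|\psi_\tau-\phi_\tau\|_\lambda^2}{\|\psi_\tau\|_\lambda^2}=e^{-\nu}\sum_{j>n}\frac{\nu^j}{j!}\le e^{-sn+(e^s-1)\nu},\qquad s>0.$$

We insert $\phi=\int e^{-\lambda\tau}\phi_\tau\,d\tau$ in Eq. (2.2) and let $\eta\to0$. With $b=(e^s-1)/4$,

$$(\bar G-\bar G_n)^{1/2}\le Ce^{-sn/2}\int_0^\infty e^{-\lambda\tau}(1+\tau)^b\left[(1+\tau)^{-3/4}+\lambda^{1/2}(1+\tau)^{-1/4}\right]d\tau.$$

The integral is at most $C\lambda^{-1/4-b}$, and Eq. (3.3) yields

$$1-G_n/G\le Ce^{-sn/2}\lambda^{-(e^s-1)/4}.\tag{3.5}$$

Choosing $s$ so small that $(1-\varepsilon/2)(e^s-1)<s$, we obtain

$$\boxed{\,1-G_n(\lambda)/G(\lambda)\le Ce^{-cn}\quad\text{for }\lambda\ge e^{-(2-\varepsilon)n}.\,}\tag{3.6}$$

This controls the spectral weight itself. Let $\lambda_n\to0$ within this range. Then $\lambda_n^{1/2}G_n(t\lambda_n)\to t^{-1/2}$ for each $t>0$, and the continuity theorem for Stieltjes transforms gives

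$$\mu_n([0,\lambda_n])=\frac2\pi\sqrt{\lambda_n}\,\big(1+o(1)\big).\tag{3.7}$$

Both the exponent and the amplitude agree with Eq. (3.2).

For the converse we count the pairs in $\psi_\tau$. Up to normalization, it is the Slater determinant obtained from $|0\rangle$ by multiplying the up and down orbitals by

$$f_\pm(\theta)=e^{i[\vartheta(z,\theta)\pm\vartheta(z_\tau,\theta)]},\qquad \vartheta(z,\theta)=\sum_{k\ge1}\frac{z^k\sin k\theta}k .$$

These functions have unit modulus and zero winding number, so their Fourier coefficients obey $\sum_kk|\hat f_\pm(k)|^2=0$. The mean number of holes of each spin is therefore

$$\frac12\sum_k|k||\hat f_\pm(k)|^2=\frac1{8\pi^2}\iint\frac{|f_\pm(\theta)-f_\pm(\theta')|^2}{|e^{i\theta}-e^{i\theta'}|^2}\,d\theta\,d\theta',$$

with an error of at most one from the added electron.

Put $\theta=\eta t$. The two phases tend to $\arctan2t$ and $\arctan[2t/(1+2\tau)]$. For $1\le|t|\le\tau$ the limit of $f_\pm$ is $i\,{\rm sgn}\,t+O(1/|t|+|t|/\tau)$. We keep only the part of the integral where $t,t'$ lie in this range with opposite signs. The error terms have bounded integrals, and Fatou's lemma gives, after summing over spin,

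$$\liminf_{\eta\to0}\langle N\rangle\ge\frac2{\pi^2}\int_1^\tau\!\!\int_1^\tau\frac{dt\,dt'}{(t+t')^2}-C\ge\frac2{\pi^2}\ln\tau-C .$$

By Eq. (2.4), the upper limit $p$ of the probability of $N\le n$ satisfies

$$p\le Ce^{sn}\tau^{-2(1-e^{-s})/\pi^2},\qquad s>0.\tag{3.8}$$

For any $\phi=\Pi_n\phi$ we have

$$|\langle\phi,\psi\rangle|\le\|\phi\|_\lambda\left(\lambda^{-1/2}\|\Pi_n\psi_\tau\|+\|K^{-1/2}(1-e^{-\tau K})\psi\|\right).$$

The square of the last norm is at most $\int_0^\tau\|\psi_{t/2}\|^2dt$, whose limit is at most $2\sqrt\tau$. Equation (2.2) then gives $\bar G_n\le C(p\lambda^{-1}\tau^{-1/2}+\tau^{1/2})$.

Suppose $\lambda\le e^{-(\pi^2/2+\varepsilon)n}$ and take $\tau=\lambda^{\gamma-1}$. If first $s$ and then $\gamma>0$ are small enough, Eq. (3.8) gives $p\le C\lambda^\gamma$, so that $\bar G_n/\bar G\le C\lambda^{\gamma/2}$. By Eq. (3.3),

$$\boxed{\,G_n(\lambda)/G(\lambda)\le C\lambda^{c}\quad\text{for }\lambda\le e^{-(\pi^2/2+\varepsilon)n}.\,}\tag{3.9}$$

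The variational space of Ref. [1] is contained in that for $n=1$. Equation (3.9) shows that the absence of the square root singularity found there persists at every finite order. On the other hand, Eq. (3.6) confines this defect to an exponentially narrow window. To leading order, the number of pairs needed to resolve a distance $\lambda$ lies between $(2/\pi^2)\ln(1/\lambda)$ and $\frac12\ln(1/\lambda)$. We have not determined the exact coefficient.

## 4. X-ray problem

We now turn to a static point scatterer, for which the coefficient can be found. Let $x$ be the one-particle energy measured from the Fermi level. The local density of states $\rho(x)$ is taken to be normalized, bounded and compactly supported, and to be Lipschitz and positive near $0$. On $L^2(\rho\,dx)$ let $h_0$ be multiplication by $x$, and set

$$v=1,\qquad h=h_0+V|v\rangle\langle v|,\qquad g(z)=\int\frac{\rho(x)\,dx}{x-z}.$$

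Omitting the deep level energy, the Hamiltonian in the presence of the deep hole is

$$H=H_0+Va^\dagger(v)a(v),$$

where $H_0\ge0$ is the free energy operator of particles and holes. The initial state $\psi$ is the unperturbed Fermi sea. We work in the neutral sector, where $N$ also counts the particles. The bottoms of the exact and truncated spectra are $E$ and $E_n$, and $K=H-E$.

We assume $V\ne0$ and

$${\rm Re}\,[1+Vg(i\xi)]\ge c>0\quad\text{for all real }\xi\ne0.\tag{4.1}$$

The phase shift $\delta=-\arg[1+Vg(i0^+)]$ then satisfies $0<|\delta|<\pi/2$. Condition (4.1) holds for every $V$ if the band is symmetric. For the flat band of Ref. [1], ${\rm Re}\,g(i\xi)$ is monotonic in $|\xi|$, and the condition is equivalent to $|\delta|<\pi/2$.

Let $P=\mathbf 1(h_0<0)$ and $P_\infty=\mathbf 1(h<0)$. We write $A\approx B$ when the Hilbert-Schmidt norm $\|A-B\|_2$ is bounded uniformly in $\tau$ and in the energy cutoffs.

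*One-particle estimates.* Represent $h$ as multiplication by $y$ on $L^2(\sigma)$, where $\sigma$ is the spectral measure of $v$. Near $0$ it has the Hölder continuous density $\sigma'=\rho/|1+Vg(y+i0)|^2$. Hence $\sigma([-t,t])\le Ct$ and $V^2\rho(0)\sigma'(0)=\sin^2\delta/\pi^2$. Since $h-h_0=V|v\rangle\langle v|$, for separated sets $J,J'$

$$\mathbf 1_J(h_0)\mathbf 1_{J'}(h)\ \text{ has the kernel }\ \frac V{y-x}.\tag{4.2}$$

The resolvent identity also gives

$$P_\infty-P=\int\frac{d\xi}{2\pi}\,V[1+Vg(i\xi)]\,(h-i\xi)^{-1}|v\rangle\langle v|(h-i\xi)^{-1}.$$

Here $g(i\xi)$ is bounded. Using $|y-i\xi|\ge|y|^{1/4}|\xi|^{3/4}$, the kernel is at most $C|y|^{-1/4}|y'|^{-3/4}$. Its square has a bounded integral over $|y|<\omega\le|y'|$, whatever $\omega$. Thus for any energy shell $\chi=\mathbf 1(\omega\le|h|<\omega')$,

$$(1-\chi)P\chi\approx0.\tag{4.3}$$

Let $\omega'$ remain bounded while $\ell=\ln(\omega'/\omega)\to\infty$. We claim that if $\|A\|\le1$ and $A\approx(1-P)P_\infty\chi$, then for each real $s$

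$$\ln\det\left[1+(e^s-1)A^*A\right]=\ell\Lambda(s)+o(\ell),\tag{4.4}$$

where

$$\Lambda(s)=\int\frac{d\xi}{2\pi}\ln\Big[1+\frac{(e^s-1)\sin^2\delta}{\cosh^2\pi\xi}\Big]=\frac1{\pi^2}{\rm arsinh}^2\big(|\sin\delta|\sqrt{e^s-1}\big).\tag{4.5}$$

If $\|A\|\le1-c$, this holds also at $s=-\infty$, where $\Lambda=-\alpha$ with $\alpha=\delta^2/\pi^2$.

The argument follows Ref. [13]. By Eq. (4.2) and Hölder continuity, freezing the two densities at the Fermi level costs a bounded Hilbert-Schmidt error. What remains is, up to a sign, the operator $A_0$ with kernel $|\sin\delta|/[\pi(x+|y|)]$ for $x>0$ and $\omega<|y|<\omega'$. In logarithmic variables $A_0^*A_0$ is a convolution with symbol $\sin^2\delta/\cosh^2\pi\xi$, restricted to an interval of length $\ell$. The Szegő limit formula (Sec. 4 of Ref. [13]) states that

$${\rm tr}\,f(A_0^*A_0)=\ell\int\frac{d\xi}{2\pi}\,f\Big(\frac{\sin^2\delta}{\cosh^2\pi\xi}\Big)+o(\ell)$$

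when $f(t)/t$ is continuous. This proves Eq. (4.4) for $A_0$.

The sequences of singular values of $A$ and $A_0$ are at bounded Euclidean distance, by Mirsky's inequality. The derivative of $\ln[1+(e^s-1)t^2]$ is $O(t)$ on the relevant range, and $\|A_0\|_2^2=O(\ell)$. The two logarithms therefore differ by $O(\sqrt\ell)$, which proves the claim. To evaluate the integral in Eq. (4.5), put $(e^s-1)\sin^2\delta=\sinh^2y$. Its derivative with respect to $y$ is $2y/\pi^2$, and negative $s$ follows by analytic continuation.

The same substitution shows that the rate in Eq. (1.1) is

$$\kappa=\max_{s>0}\frac s{1+\Lambda(s)}.\tag{4.6}$$

*Imaginary time evolution.* The state $e^{-\tau H}\psi$ is a Slater determinant with occupied subspace $e^{-\tau h}\,{\rm Ran}P$. The orthogonal complement of this subspace is $e^{\tau h}\,{\rm Ran}(1-P)$. We estimate the projection $P_\tau$ on the occupied subspace using an imaginary time form of the equation of Ref. [3].

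Given $f$, define on $[-\tau,\tau]$

$$\zeta(t)=e^{-th}P_\tau f\quad(t<0),\qquad \zeta(t)=-e^{-th}(1-P_\tau)f\quad(t>0).$$

Then $\zeta(-\tau)\in{\rm Ran}P$, $\zeta(\tau)\in{\rm Ran}(1-P)$, and $\zeta$ jumps by $-f$ at $0$. Set $w(t)=\langle v,\zeta(t)\rangle$ and $k(t,x)={\rm sgn}(x)e^{-xt}\mathbf 1(xt>0)$. Integrating $\dot\zeta+h_0\zeta=-Vwv$ with these conditions gives

$$\zeta(t,x)=-k(t,x)f(x)-V\int_{-\tau}^\tau k(t-t',x)w(t')\,dt'.\tag{4.7}$$

We multiply by $\overline{w(t)}\rho(x)$ and integrate. The Fourier transform of $\int k(t,x)\rho\,dx$ is $g(i\xi)$, and the Laplace transform is bounded on $L^2(0,\infty)$. Condition (4.1) therefore gives $\|w\|\le C\|f\|$, and Eq. (4.7) gives $\|\zeta(t)\|\le C\|f\|$. We draw three consequences.

First, at $t=0^-$ we have $(P_\tau-P)f=-V\int k(-t',\cdot)w(t')\,dt'$. This function is bounded pointwise by $C\sqrt\tau\|f\|$. It follows that $\|P_\tau-P\|_2\le C\sqrt\tau$ and $\mathbf 1(|h_0|<2/\tau)(P_\tau-P)\approx0$. By Eq. (4.2) we also have $\mathbf 1(|h_0|\ge2/\tau)\mathbf 1(|h|<1/\tau)\approx0$. Hence

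$$(P_\tau-P)\,\mathbf 1(|h|<1/\tau)\approx0.\tag{4.8}$$

Second, the bounds at $t=\mp\tau$ show that $P_\tau e^{\tau h}$ and $(1-P_\tau)e^{-\tau h}$ are uniformly bounded. We use the identities

$$P_\tau=(P_\tau e^{\tau h})Pe^{-\tau h},\qquad 1-P_\tau=\big((1-P_\tau)e^{-\tau h}\big)(1-P)e^{\tau h}$$

on the subspaces $h>0$ and $h<0$ respectively. With Eq. (4.2) they give, for any bounded function $\varphi$ and $\tau\ge0$,

$$\|(P_\tau-P_\infty)\varphi(h)\|_2^2\le C\int|\varphi(y)|^2e^{-2\tau|y|}\,\frac{\sigma(dy)}{|y|}.\tag{4.9}$$

Third, if $f\in{\rm Ran}P_\tau$ then $w$ vanishes for $t>0$, and for $t<0$ the source term in Eq. (4.7) involves only $Pf$. Thus $\|(1-P)f\|\le C\|w\|\le C\|Pf\|$, which means $\|(1-P)P_\tau\|\le1-c$.

Equations (4.8) and (4.9) show that $(1-P)P_\tau\approx(1-P)P_\infty\mathbf 1(|h|\ge1/\tau)$. From Eqs. (2.4) and (4.4) we conclude that, for $-\infty\le s<\infty$,

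$$\frac{\langle\psi_\tau,e^{sN}\psi_\tau\rangle}{\|\psi_\tau\|^2}=\tau^{\Lambda(s)+o(1)}\qquad(\tau\to\infty).\tag{4.10}$$

We shall also need the excitation energy in terms of the perturbed Fermi sea (compare Ref. [16]). If $h_\pm$ are the positive and negative parts of $h$, and $e_k$ is an orthonormal basis, then

$$\langle\Phi,K\Phi\rangle=\sum_k\left(\|a(h_+^{1/2}e_k)\Phi\|^2+\|a^\dagger(h_-^{1/2}e_k)\Phi\|^2\right).\tag{4.11}$$

Indeed, for the normalized $\psi_\tau$ the right side equals $\|(P_\tau-P_\infty)|h|^{1/2}\|_2^2$. By Eq. (4.9) this is finite at $\tau=0$ and is at most $C/\tau$. Now let $\Phi$ be a normalized state with finitely many excited modes and one-particle density matrix $\gamma_\Phi$. Both sides differ from their values at $\psi$ by ${\rm tr}\,h(\gamma_\Phi-P)$. Such states form a core and the right side is a closed form, so the identity holds up to an additive constant. The constant vanishes because both sides have infimum zero.

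Put $S(\tau)=\langle\psi,\psi_\tau\rangle$. The energy bound $C/\tau$ implies $\ln S=O(\ln\tau)$. Equation (4.10) at $s=-\infty$ reads

$$D(\tau)\equiv2\ln S(\tau)-\ln S(2\tau)=-(\alpha+o(1))\ln\tau .$$

Summing $\ln S(\tau)=\sum_{j\ge0}2^{-j-1}D(2^j\tau)$, we recover the known exponent [3]:

$$S(\tau)=\tau^{-\alpha+o(1)},\qquad G(\lambda)=\lambda^{\alpha-1+o(1)}.\tag{4.12}$$

*Upper bound on the error.* Take $\phi=\Pi_nu$ in Eq. (2.2), and let $u_j$ be the component of $u$ with $j$ pairs. Since $(1-\Pi_n)(K+\lambda)u=0$,

$$G-G_n\le-\langle(1-\Pi_n)u,K\Pi_nu\rangle\le|V|\,\|u_n\|\,\|u_{n+1}\|\le|V|e^{-sn}\|e^{sN/2}u\|^2 .$$

For any $s,\gamma>0$, Eqs. (4.10) and (4.12) give $\|e^{sN/2}\psi_\tau\|^2\le C(1+\tau)^{\Lambda(s)-\alpha+\gamma}$ and $G\ge c\lambda^{\alpha-1+\gamma}$. Integrating over $\tau$, we find

$$1-G_n/G\le Ce^{-sn}\lambda^{-1-\Lambda(s)-2\gamma}.$$

With the maximizing $s$ of Eq. (4.6) and small $\gamma$,

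$$\boxed{\,1-G_n(\lambda)/G(\lambda)\le Ce^{-cn}\quad\text{for }\lambda\ge e^{-(\kappa-\varepsilon)n}.\,}\tag{4.13}$$

For $\lambda'<\lambda$ the spectral representation implies

$$\lambda'\left[G_n(\lambda')-2G(\lambda)\right]\le\mu_n([0,\lambda])\le2\lambda G(\lambda).$$

We take $\lambda'=\lambda^{1+\gamma}$ with $\gamma$ arbitrarily small and use Eq. (4.13) with $\varepsilon/2$. For any $\lambda_n\to0$ with $\lambda_n\ge e^{-(\kappa-\varepsilon)n}$, this gives

$$\mu_n([0,\lambda_n])=\lambda_n^{\,\delta^2/\pi^2+o(1)}.\tag{4.14}$$

The truncated spectrum thus has the exact edge exponent. In particular the weight is not zero, so $E_n-E\le e^{-(\kappa-\varepsilon)n}$ for large $n$.

*Lower bound on the error.* Suppose that for arbitrarily large $n$ there is a normalized $\Phi=\Pi_n\Phi$ with

$$\langle\Phi,K\Phi\rangle\le\lambda=e^{-(\kappa+\varepsilon)n}.$$

We shall show that $\Phi$ contains too many pairs.

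The function $\Lambda$ is smooth and convex, vanishes at $0$, and grows quadratically as $s\to+\infty$. By Eq. (4.6), $\Lambda'(0)<1/\kappa$. We can therefore fix numbers $\Lambda'(0)<a<a'<1/\kappa$ and an integer $m$ such that

$$\frac m{m+1}\,a(\kappa+\varepsilon)=1+\varepsilon'>1.$$

Set $\ell=\ln(1/\lambda)/(m+1)$ and introduce the shells

$$\chi_j=\mathbf 1\big(\lambda e^{j\ell}\le|h|<\lambda e^{(j+1)\ell}\big),\qquad j=1,\dots,m.$$

In each shell we select the orbitals which lie mostly above the unperturbed Fermi level. Let $T=\chi_j(1-P)\chi_j$ and $\tilde F=\mathbf 1(T>\frac12)$. By Eq. (4.3), ${\rm tr}(T-T^2)=\|(1-\chi_j)P\chi_j\|_2^2\le C$. Hence ${\rm tr}\,\tilde FP\tilde F\le2C$ and $\tilde F\approx T\approx(1-P)\chi_j$.

As $\tilde FP_\infty$ is Hilbert-Schmidt, there is a finite rank projection $F_j\le\tilde F$ with $\|(\tilde F-F_j)P_\infty\|_2\le1$. Then

$${\rm tr}\,PF_jP\le C,\qquad F_jP_\infty\approx(1-P)P_\infty\chi_j.\tag{4.15}$$

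Let $X_j$ count the Fermions in the range of $F_j$, and let $Y_j$ project on $X_j>a\ell$. Denote by $p_j$ the expectation of $Y_j$ in the perturbed Fermi sea $P_\infty$. In that state $\ell^{-1}\ln\langle e^{sX_j}\rangle\to\Lambda(s)$ for all real $s$, by Eq. (4.4). Since $\Lambda$ is differentiable, the Gärtner-Ellis theorem [17] gives

$$\liminf\ \ell^{-1}\ln p_j\ge-\sup_s\,[sa'-\Lambda(s)].$$

The supremum is attained at some $s>0$, where $sa'-\Lambda(s)<s/\kappa-\Lambda(s)\le1$. Thus, for large $n$,

$$p_j\ge e^{-I\ell}\quad\text{with a fixed }I<1.\tag{4.16}$$

Next let $\Theta_j$ project on states with no excitation of the perturbed sea in shell $j$. Operators belonging to different shells commute, and $\Theta_jY_j\Theta_j=p_j\Theta_j$. An excitation in shell $j$ costs at least $\lambda e^{j\ell}$, so Eq. (4.11) gives

$$\|(1-\Theta_j)\Phi\|\le e^{-j\ell/2}.$$

Define $r_j=\|Y_j\cdots Y_1\Phi\|$ and $r_0=1$. Inserting $\Theta_j+(1-\Theta_j)$ to the right of $Y_j$, we obtain

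$$r_j\ge\sqrt{p_j}\,\|\Theta_jY_{j-1}\cdots Y_1\Phi\|-e^{-j\ell/2}\ge e^{-I\ell/2}r_{j-1}-2e^{-j\ell/2}.$$

At each step $e^{jI\ell/2}r_j$ decreases by at most $2e^{-j(1-I)\ell/2}$, which tends to zero because $I<1$. For large $n$ we therefore have $r_m\ge\frac12e^{-mI\ell/2}$. Since $ma\ell=(1+\varepsilon')n$, the total $X=\sum_jX_j$ satisfies

$${\rm Prob}_\Phi\big(X>(1+\varepsilon')n\big)\ge r_m^2\ge\lambda/4.\tag{4.17}$$

This is not yet a contradiction, because $X$ does not commute with $N$. Let $F=\sum_jF_j$ and let $F'$ project on $(1-P)\,{\rm Ran}F$. Then $F\le2(1-P)F(1-P)+2PFP\le2F'+2PFP$, so that

$$1+nF\le(1+2nF')(1+2nPFP).$$

These operators differ from the identity only on a finite dimensional space. Taking exterior powers preserves inequalities between positive operators. On Fock space we thus have

$$(1+n)^X\le(1+2n)^{X'}\det(1+2nPFP),$$

where $X'$ counts the particles in the range of $F'$. This number commutes with $N$ and does not exceed it. By Eq. (4.15) the determinant is at most $e^{Cn}$. Markov's inequality now gives

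$${\rm Prob}_\Phi\big(X>(1+\varepsilon')n\big)\le2^ne^{Cn}(1+n)^{-\varepsilon'n}.$$

This decays faster than any exponential, contradicting Eq. (4.17). Hence $E_n-E\ge e^{-(\kappa+\varepsilon)n}$ for large $n$. Together with the upper bound,

$$\boxed{\,\lim_{n\to\infty}\frac1n\ln(E_n-E)=-\kappa,\,}\tag{4.18}$$

which is Eq. (1.1).

Two further statements follow with $\Delta_n=E_n-E$. Since $\mu_n$ has no weight below $\Delta_n$, we have $G_n(\lambda)\le2G(\Delta_n)$ for every $\lambda$. By Eq. (4.12), $G_n/G$ is exponentially small for $\lambda\le e^{-(\kappa+\varepsilon)n}$, so the range in Eq. (4.13) is optimal. Also, any pole at $E_n$, such as the one found in Ref. [1] for $n=1$, has a residue

$$Z_n\le2\Delta_nG(\Delta_n)=e^{-(\delta/\pi)^2\kappa n+o(n)}.$$

It is instructive to compare Eq. (4.18) with the criterion of Ref. [1], which estimated the range of validity from the average number of excitations. By Eq. (4.10), the average number of pairs grows as $(\sin^2\delta/\pi^2)\ln\tau$. Applied to $n$ pairs, that criterion would suggest the rate $\pi^2/\sin^2\delta$. The true rate is always smaller. It behaves as $\ln(1/\delta^2)$ at weak coupling, and tends to about $2.52$ instead of $\pi^2$ as $|\delta|\to\pi/2$.

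The reason is visible in Eq. (4.16): a fluctuation which is rare, but not rare enough, costs too much energy to remove. The resulting expression $1/\kappa=\min_s[1+\Lambda(s)]/s$ has the form of the front velocity of a branching random walk [18]. In the Luttinger model the charge part of the state could be modified at no cost in $K$, which is why an ordinary Poisson estimate sufficed there.

We have not determined the subexponential factor in Eq. (4.18), nor treated $|\delta|\ge\pi/2$. The two branch Luttinger model is also outside our analysis, since its ground state already contains pairs before the electron is added.

## References

1. T. C. Hsu and B. Douçot, *Effect of three-particle correlations in low dimensional Hubbard models*, Phys. Rev. B **48**, 2131 (1993).
2. V. Meden and K. Schönhammer, Phys. Rev. B **46**, 15753 (1992); J. Voit, Phys. Rev. B **47**, 6740 (1993).
3. P. Nozières and C. T. De Dominicis, Phys. Rev. **178**, 1097 (1969).
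4. F. Chevy, Phys. Rev. A **74**, 063628 (2006).
5. R. Combescot and S. Giraud, Phys. Rev. Lett. **101**, 050404 (2008).
6. Z. Lan and C. Lobo, arXiv:1404.3220.
7. P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967).
8. M. M. Parish and J. Levinsen, arXiv:1608.00864; see also E. Ramos Rodríguez, G. Orso and K. Van Houcke, arXiv:2612.34543.
9. S. Bravyi and D. Gosset, Commun. Math. Phys. **356**, 451 (2017).
10. S. Arunachalam, S. Bravyi, A. Chowdhury, A. Dutt, A. Gheorghiu and Z. Li, arXiv:2610.02130.
11. J. Jiang, N. Ju, O. Parekh, C. Rayudu and A. Zhao, arXiv:2610.02167.
12. M. Gebert, H. Küttler, P. Müller and P. Otte, J. Spectr. Theory **6**, 643 (2016).
13. R. L. Frank and A. Pushnitski, *The spectral density of a product of spectral projections*, arXiv:1409.1206.
14. L. S. Levitov and G. B. Lesovik, JETP Lett. **58**, 230 (1993); I. Klich, arXiv:cond-mat/0209642.
15. F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).
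16. R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, Phys. Rev. Lett. **106**, 150402 (2011).
17. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Theorem 2.3.6.
18. J. D. Biggins, Adv. Appl. Prob. **8**, 446 (1976).
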